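# Krichever–Novikov vector fields and the tangent space to moduli: a proof by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichenmaier and Sheinman proved that, at a generic pointed curve, the tangent spaces of $\mathcal M_g$, $\mathcal M_{g,N}$ and $\mathcal M^{(1)}_{g,N}$ are isomorphic to explicit subspaces of the Krichever–Novikov algebra of vector fields. We prove this by gluing two affine charts and cancelling leading terms. The proof needs no sheaf cohomology, no Serre duality, no Riemann–Roch dimension count and no structure theory of Krichever–Novikov algebras. It also works for every position of the points.

## 1. The theorem

Let $M$ be a smooth connected projective curve of genus $g$ over $\mathbb C$. Let $P_1,\dots,P_N,Q$ be distinct points, with $N\ge1$, and put $S=P_1+\dots+P_N$. The *Krichever–Novikov algebra* $\mathcal L$ consists of the meromorphic vector fields on $M$ that are regular away from these points. For $0\ne f\in\mathcal L$ put
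$$\mu(f)=-\operatorname{ord}_Qf,\qquad \nu(f)=\min_i\operatorname{ord}_{P_i}f .$$
Define the subspaces
$$F^k=\{f\in\mathcal L:\operatorname{ord}_{P_i}f\ge k\text{ for all }i\},\qquad G=\{f\in\mathcal L: f\text{ is regular at }Q\}.$$
In [SS1], $Q$ is called $P_\infty$ and $G$ is called $\mathcal L_-^*$.

For $k\ge0$, let $\mathcal T_k$ be the Kuranishi tangent space of $M$ marked by the subscheme $kS$, that is, its space of first-order deformations (see §2). For $k=0,1,2$ the marking is respectively empty, the $N$ points, and the $N$ points with 1-jets of coordinates. Thus
$$\mathcal T_0=T\mathcal M_{g},\qquad \mathcal T_1=T\mathcal M_{g,N},\qquad \mathcal T_2=T\mathcal M^{(1)}_{g,N}$$
at the corresponding moduli points. Regluing $M$ along a vector field gives a map $\theta_k:\mathcal L\to\mathcal T_k$.

### The known result

Put $r_m=3g-3+mN$. Schlichenmaier and Sheinman take $g\ge2$ and points in generic position, so that the following holds.

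> **(KN)** For every $n\in\mathbb Z$ and $1\le p\le N$ there is, up to a scalar, exactly one $e_{n,p}\in\mathcal L$ with $\operatorname{ord}_{P_i}e_{n,p}=n+2-\delta_{ip}$ for all $i$ and $\mu(e_{n,p})=r_{n+2}$.

These fields are due to Krichever and Novikov [KN] for $N=1$ and to Schlichenmaier [S1] in general. In [SS1], $\mathcal L_n$ is the span of $e_{n,1},\dots,e_{n,N}$. One changes to bases of the $\mathcal L_n$ whose members have distinct orders at $Q$. Then $\mathcal L^*_{(0)}$ is the span of the new basis elements that are regular neither along $S$ nor at $Q$.

The main theorem [SS1, Theorem 4.5] states that
$$T\mathcal M_g\cong\mathcal L^*_{(0)},\qquad T\mathcal M_{g,N}\cong\mathcal L^*_{(0)}\oplus\mathcal L_{-1},\qquad T\mathcal M^{(1)}_{g,N}\cong\mathcal L^*_{(0)}\oplus\mathcal L_{-1}\oplus\mathcal L_0. \tag{1}$$
Proposition 4.4 of [SS1] gives the corresponding statement for every $k$ and determines the kernel of $\theta_k$.

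The proof there starts from the basis theorem $\mathcal L=\bigoplus\mathcal L_n$ and the Kodaira–Spencer isomorphism. It computes the kernel in Čech cohomology, covering $M$ by $M\setminus\{Q\}$ and a disc. It then gets surjectivity by comparing dimensions, using Serre duality and Riemann–Roch. The later accounts [S2, SS2] refer back to this proof, and I know of no simpler published one.

For $N=1$, Grinevich and Orlov [GO] have an equivalent approach. A related description of the tangent space, as a quotient of formal Laurent vector fields, is the Virasoro uniformization of [K, BS, ADKP].

### What is proved here

We select basis vectors by a maximality property instead of prescribing their orders.

**Definition.** A family $(v_j)_{j\in\mathbb Z}$ in $\mathcal L$ is *extremal* if $\mu(v_j)=j$ and $\nu_j:=\nu(v_j)$ is as large as possible subject to this. Given such a family, put
$$\mathcal L_n=\langle v_j:\nu_j=n+1\rangle,\qquad \mathcal L^*_{(0)}=\langle v_j: j\ge1,\ \nu_j<0\rangle. \tag{2}$$

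From now on these symbols have the meaning (2). Part (c) below shows that this agrees with [SS1].

**Theorem.** *Let $M$ and the distinct points $P_1,\dots,P_N,Q$ be arbitrary. Extremal families exist, and each is a basis of $\mathcal L$. For any extremal family and any $k\ge0$ the following hold.*

*(a) The vectors $\theta_k(v_j)$ with $j\ge1$ and $\nu_j<k$ form a basis of $\mathcal T_k$.*

*(b) If $g\ge2$, then $\ker\theta_k=G\oplus\bigoplus_{n\ge k-1}\mathcal L_n$, and $\theta_k$ restricts to an isomorphism*
$$\mathcal L^*_{(0)}\oplus\bigoplus_{n=-1}^{k-2}\mathcal L_n\ \xrightarrow{\ \sim\ }\ \mathcal T_k .$$

*(c) If $g\ge2$ and (KN) holds, then the changed basis of [SS1], however chosen, is an extremal family. For this family the spaces (2) are those of [SS1], and $\mathcal L^*_{(0)}=\langle v_1,\dots,v_{3g-3}\rangle$.*

Parts (b) and (c) give Theorem 4.5 and Proposition 4.4 of [SS1] in full. What is new is the proof, together with the removal of genericity in (a) and (b). Part (a) also covers $g=0,1$ with no change.

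The two devices used are classical. Lemma 1 is the textbook gluing argument behind the Kodaira–Spencer map [Se, §1.2], applied to a cover whose overlap has exactly $\mathcal L$ as its space of vector fields. Lemma 2 is the leading-term reduction familiar from Weierstrass gap sequences.

### Background used

We use three general facts about curves.

- **(F1)** The divisor of a nonzero meromorphic vector field on $M$ has degree $2-2g$.
- **(F2)** The complement of a nonempty finite subset of $M$ is affine [H, Ex. IV.1.3].
- **(F3)** Every first-order deformation of a smooth affine variety is trivial [Se, Theorem 1.2.4].

Fact (F2), which is usually deduced from Riemann's inequality, is also used in [SS1]. Fact (F3) is the infinitesimal lifting property of smoothness. We set
$$U=M\setminus\{Q\},\qquad V=M\setminus\{P_1,\dots,P_N\}.$$
These affine open sets cover $M$. The algebraic vector fields on $U$, $V$ and $U\cap V$ form the spaces $F^0$, $G$ and $\mathcal L$ respectively.

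## 2. Gluing

Let $\varepsilon^2=0$, and write $Y[\varepsilon]=Y\times\operatorname{Spec}\mathbb C[\varepsilon]$. A first-order deformation of $(M,kS)$ is a flat $\mathbb C[\varepsilon]$-scheme $X$ with closed fibre $M$, together with a *marking*: a $\mathbb C[\varepsilon]$-morphism $(kS)[\varepsilon]\to X$ extending the inclusion $kS\subset M$. The space $\mathcal T_k$ consists of these deformations, up to isomorphisms that respect the marking and are the identity on $M$.

For $Y\subset M$ open, the automorphisms of $Y[\varepsilon]$ over $\mathbb C[\varepsilon]$ that are the identity on $Y$ are given on functions by $1+\varepsilon f$, where $f$ is a vector field on $Y$. This is the Leibniz rule. Composing such automorphisms adds the vector fields.

For $f\in\mathcal L$, define $\theta_k(f)$ by gluing $U[\varepsilon]$ to $V[\varepsilon]$ via $1+\varepsilon f$, with the constant marking $(kS)[\varepsilon]\subset U[\varepsilon]$. The map $\theta_k$ is linear, since deformations are added and scaled by adding and scaling their gluing fields.

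The Kodaira–Spencer class of $\theta_k(f)$ is by definition represented by its gluing field $f$. Shrinking $V$ to a disc about $Q$ therefore shows that $\theta_k$ is the map used in [SS1], up to the choice of an overall sign.

**Lemma 1.** *The map $\theta_k$ is surjective, with kernel $G+F^k$.*

*Proof.* Let $X$ be a deformation. By (F3) it is trivial over $U$ and over $V$. Let $B=\mathcal O(U)$, and let $I\subset B$ be the ideal of $kS$. In a trivialization over $U$, the marking has the form $a\mapsto \bar a+\varepsilon\delta(a)$, where $\delta:B\to B/I$ is a derivation. Since $\Omega^1_B$ is projective, $\delta$ lifts to a derivation $u:B\to B$. Changing the trivialization by $1-\varepsilon u$ makes the marking constant. The two trivializations now differ on $U\cap V$ by some $1+\varepsilon f$, so $X$ represents $\theta_k(f)$.

An isomorphism from $\theta_k(f)$ to the trivial deformation is a pair of automorphisms, $1+\varepsilon u$ of $U[\varepsilon]$ and $1+\varepsilon w$ of $V[\varepsilon]$, such that $f=u-w$ and the first preserves the constant marking. Preserving the marking means $u(B)\subset I$, that is, $u\in F^k$. The field $w$ can be any element of $G$. ∎

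## 3. Long division

**Lemma 2.** *Extremal families exist. Each is a basis of $\mathcal L$, and for all $k\in\mathbb Z$,*
$$F^k=\langle v_j:\nu_j\ge k\rangle,\qquad G=\langle v_j:j\le0\rangle .$$

*Proof.* A nonzero $f\in\mathcal L$ has no poles away from the given points, so (F1) gives
$$\mu(f)\ \ge\ N\nu(f)+2g-2. \tag{3}$$
Since $V$ is affine, the line bundle $T_M(jQ)$ has a section over $V$ that does not vanish at $Q$. This is an element of $\mathcal L$ with $\mu=j$. By (3), $\nu$ is bounded above on such elements. Hence $v_j$ exists for every $j$. The $v_j$ are linearly independent because their orders at $Q$ differ.

All the remaining assertions follow from this claim:
$$\text{every }0\ne f\in F^k\text{ is a linear combination of the }v_j\text{ with }\nu_j\ge k\text{ and }j\le\mu(f). \tag{4}$$
To prove it, let $j=\mu(f)$. By extremality, $\nu_j\ge\nu(f)\ge k$. Choose $c\in\mathbb C$ so that $f$ and $cv_j$ have the same leading term at $Q$. Then $f-cv_j$ lies in $F^k$, and either it is zero or it has smaller $\mu$. By (3), $\mu$ is bounded below on $F^k\setminus\{0\}$. Repeating the step therefore reaches zero. ∎

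**Proof of (a) and (b).** By Lemmas 1 and 2, $\theta_k$ is surjective, and its kernel is spanned by the basis vectors $v_j$ with $j\le0$ or $\nu_j\ge k$. So the other basis vectors map to a basis of $\mathcal T_k$. This proves (a).

If $g\ge2$, then (3) shows that $\nu_j\ge0$ forces $j\ge1$. Hence $G$ meets $F^k=\bigoplus_{n\ge k-1}\mathcal L_n$ only in zero. For the same reason, the vectors $v_j$ in (a) are those spanning $\mathcal L^*_{(0)}$ together with all those having $0\le\nu_j<k$. The latter span $\bigoplus_{n=-1}^{k-2}\mathcal L_n$. This proves (b). ∎

## 4. Agreement with the Krichever–Novikov basis

**Proof of (c).** Assume (KN). We first show that
$$0\ne f\in F^m\quad\Longrightarrow\quad\mu(f)>r_m. \tag{5}$$
Suppose $\mu(f)\le r_m$, and put $e=e_{m-2,1}$. At each of the $N+1$ points, the order of $f$ is at least that of $e$. So for general $c\neq0$, the field $e+cf$ has the same orders there as $e$. It is not proportional to $e$, because $f\in F^m$ and $e\notin F^m$. This contradicts the uniqueness in (KN).

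Let $E_n=\langle e_{n,1},\dots,e_{n,N}\rangle\subset F^{n+1}$. It has dimension $N$, since $e_{n,p}$ is the only generator of order $n+1$ at $P_p$. By (5), its nonzero elements satisfy
$$r_{n+1}<\mu\le r_{n+2}.$$
Take any basis of $E_n$ with distinct orders at $Q$; Gaussian elimination provides one. The displayed interval contains exactly $N$ integers, so each is the value of $\mu$ on one basis element. As $n$ varies, these intervals partition $\mathbb Z$.

Each of these basis elements has $\nu\ge n+1$. By (5), no field with the same $\mu$ has $\nu\ge n+2$. The bases therefore form an extremal family, with
$$\nu_j=n+1\iff r_{n+1}<j\le r_{n+2}.$$
Thus $\mathcal L_n=E_n$, and the two definitions of $\mathcal L^*_{(0)}$ coincide. Finally, $\nu_j<0$ if and only if $j\le r_0=3g-3$. ∎

Taking $k=0,1,2$ in (b) now gives (1). The degrees $n$ involved satisfy $-1-\lceil(3g-3)/N\rceil\le n\le0$. So the three subspaces lie in the *critical strip* of [SS1], which is the range $-3-\lfloor(3g-3)/N\rfloor\le n\le0$. The formula $\dim\mathcal T_k=3g-3+kN$, an input to the original proof, comes out here as a consequence.

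## 5. Two complements

Neither of these is used in the proof of the Theorem.

**A non-generic example.** Let $g\ge2$, and let $M$ be the hyperelliptic curve $y^2=h(x)$, where $h$ is squarefree of degree $2g+1$ and $h(0)=0$. Take $N=1$, $P_1=(0,0)$ and $Q=\infty$. The field $\xi=y\,\partial_x$ has divisor $-(2g-2)Q$. It violates (5) for $m=0$, so (KN) fails.

The fields $x^a\xi$ and $x^ay\xi$, for $a\in\mathbb Z$, form a basis of $\mathcal L$. Their pairs $(\nu,\mu)$ are
$$(2a,\ 2a+2g-2)\qquad\text{and}\qquad(2a+1,\ 2a+4g-1).$$
Every integer occurs once as $\nu$ and once as $\mu$. Leading terms therefore cannot cancel at either point, and the family is extremal. Part (a) gives the following basis of $T\mathcal M_g$ at $M$:
$$\theta_0(x^a\xi)\quad(2-g\le a\le-1),\qquad \theta_0(x^ay\xi)\quad(1-2g\le a\le-1).$$

**Condition (KN) holds for very general points.** This is known [S1]. We include a proof so that even the existence of the objects in the original statement is not taken on trust. This is the only place where we invoke Riemann–Roch.

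Let $g\ge2$ and $d=3g-3$. Fix integers $a_0,\dots,a_N$ with sum $d$. By semicontinuity, the tuples $(Q,P_1,\dots,P_N)$ for which $T_M(a_0Q+\sum a_iP_i)$ has a nonzero section form a Zariski closed subset of $M^{N+1}$. This subset is proper. Indeed, it omits $(P,\dots,P)$ whenever $P$ is not a zero of the Wronskian of the $d$-dimensional space $H^0(K_M^2)$, because then
$$h^0(T_M(dP))=h^0(K_M^2(-dP))=0 .$$

Choose distinct points outside these countably many proper closed subsets. The divisor $D=P_p-(n+2)S+r_{n+2}Q$ has degree $d+1$, so $T_M(D)$ has a nonzero section by Riemann–Roch. By the choice of the points, no nonzero section of $T_M(D)$ vanishes at any of them. The section is therefore unique up to a scalar and has exactly the orders required in (KN). ∎
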